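\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\newtheorem*{lemS}{Lemma S}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\M{{\mathfrak M}}
\def\pp{{\mathcal P}}
\def\WW{{\mathcal W}}
\def\VV{{\mathcal V}}
\def\NN{{\mathcal N}}
\def\aco{\overline{\rm aco}\,}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Algebraic obstructions in linear chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypercyclic operators of De la Rosa--Read and Bayart--Matheron
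fail the Hypercyclicity Criterion because they are symmetric with
respect to a non-zero continuous bilinear form. Shkarin asked whether
such a form is always present when the Criterion fails. We show that
it is not. Every separable infinite dimensional Fr\'echet space other
than $\omega$ carries a hypercyclic operator which fails the
Criterion and is symmetric for no non-zero separately continuous
bilinear map into any topological vector space. On Hilbert space this
is the generic way of failing the Criterion.

The examples come from a general existence theorem, which determines
exactly which algebraic relations between polynomials in a
hypercyclic operator can be made to survive passage to the limit
while others are destroyed. In particular, transitivity along a
polynomial pattern implies the Criterion precisely when the pattern
satisfies a non-trivial relation $\ell_1\ell_4=\ell_2\ell_3$ with
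linear $\ell_j$, and it excludes bilinear forms precisely when the
pattern lies on a quadric.
\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, and topological vector spaces
are Hausdorff and non-zero. We write $\Z_+=\{0,1,\dots\}$,
$\N=\{1,2,\dots\}$ and $\pp=\K[z]$. The algebra of continuous linear
operators on $X$ is $L(X)$, and $\omega$ is the Fr\'echet space
$\K^\N$. If $p=(p_1,\dots,p_N)\in\pp^N$, $T\in L(X)$ and $x\in X$,
then $p(T)x$ denotes the point $(p_1(T)x,\dots,p_N(T)x)$ of $X^N$.

\subsection{Notation and Definitions}

A vector $e$ is {\it cyclic} for $T\in L(X)$ if
$\{p(T)e:p\in\pp\}$ is dense in $X$, and {\it hypercyclic} if
$\{T^ne:n\in\Z_+\}$ is dense. The same adjectives apply to operators
having such vectors. We call $T$ {\it weakly mixing} if
$$
\Gamma(T)=\{(x,T^nx,y,T^ny):x,y\in X,\ n\in\Z_+\}
$$
is dense in $X^4$. On a separable Fr\'echet space this means that
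$T\oplus T$ is hypercyclic, and by a theorem of B\`es and Peris
\cite{bp} it is equivalent to the Hypercyclicity Criterion.

Two notions are taken from Shkarin's paper \cite{shk}. If $b$ is a
bilinear map on $X\times X$, then $T$ is {\it $b$-symmetric} when
$b(Tx,y)=b(x,Ty)$ for all $x,y$. A locally convex space is in the
{\it class} $\M$ if its topology differs from the weak one and it is
the closed span of a sequence $x_k\to0$ such that $\sum c_kx_k$
converges whenever $c\in\ell_1$. This class contains all separable
infinite dimensional Fr\'echet spaces not isomorphic to $\omega$, and
so all separable infinite dimensional Banach spaces.

\begin{definition}
A {\it cone} $W\subseteq\K^N$ is the common zero set of a family of
homogeneous polynomials of positive degree. For a commutative unital
$\K$-algebra $\mathcal A$, let $W(\mathcal A)$ be the set of points
of $\mathcal A^N$ annihilated by all polynomials vanishing on $W$.
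Thus $p\in W(\pp)$ means that $p(\zeta)\in W$ for all $\zeta\in\K$.
For $T\in L(X)$ put
$$
W_T=\overline{\{p(T)x:p\in W(\pp),\ x\in X\}}\subseteq X^N.
$$
The cone $W$ is {\it $T$-closed} if every $q\in\pp^N$ such that
$q(T)x\in W_T$ for all $x\in X$ belongs to $W(\pp)$.
\end{definition}

Informally, $W$ is $T$-closed if its equations survive passage to the
limit in $X$. The basic example is the cone of singular $2\times2$
matrices,
$$
\Delta=\{v\in\K^4:v_1v_4=v_2v_3\}.
$$
A hypercyclic operator $T$ fails to be weakly mixing exactly when
$\Delta$ is $T$-closed (Lemma~\ref{wm}).

\begin{definition}
A {\it pattern} is a polynomial map $P:\K^d\to\K^n$, $d\in\Z_+$, with
linearly independent components. Put
$\widetilde P(t_0,t_1,\dots,t_d)=t_0P(t_1,\dots,t_d)$, and let the
cone $V_P$ be the Zariski closure in $\K^n$ of the range of
$\widetilde P$. An operator $T\in L(X)$ is {\it $P$-transitive} if
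$$
O(T,P)=\{P(T^{m_1},\dots,T^{m_d})x:x\in X,\ m\in\Z_+^d\}
$$
is dense in $X^n$.
\end{definition}

The pattern $(1,t)$ gives topological transitivity, while
$(1,t,t^2)$ gives disjoint transitivity of $T$ and $T^2$. We shall
make particular use of the patterns
$$
\Pi_r=(1,t_1,\dots,t_{2r},\ t_1t_2+t_3t_4+{\dots}+t_{2r-1}t_{2r}),
\qquad r\in\N.
$$
For hypercyclic $T$, the set $O(T,\Pi_1)$ is dense in $\Gamma(T)$, so
$\Pi_1$-transitivity is weak mixing.

\begin{definition}
Let $\WW$ be a family of cones, in spaces of arbitrary dimensions.
The {\it $\WW$-hull} $[P]_\WW\subseteq\K^n$ of a pattern $P$ is the
intersection of the sets $\lambda^{-1}(W)$, where $W\in\WW$ and
$\lambda$ is an affine map on $\K^n$ with $\lambda(V_P)\subseteq W$.
\end{definition}

The hull is Zariski closed, contains $V_P$ and is invariant under
dilations. Hence it is a cone.

\subsection{Results}

Herrero \cite{her} asked whether every hypercyclic operator is weakly
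mixing. De la Rosa and Read \cite{dr} found a counterexample on a
specially built Banach space. Bayart and Matheron \cite{bm,bm2}
obtained counterexamples on $\ell_2$ and other classical spaces, and
Cardeccia \cite{card} used their construction to get such operators
with disjoint hypercyclic powers. Recently Walmsley \cite{wal} gave a
counterexample on $\ell_2$ all of whose non-zero vectors are
hypercyclic. In these examples $T$ is $b$-symmetric for a non-zero
continuous bilinear form $b$, which confines $\Gamma(T)$ to the
quadric $b(x_1,x_4)=b(x_2,x_3)$. Shkarin \cite[Section~13]{shk}
isolated this mechanism and asked whether it accounts for every
hypercyclic Banach space operator that is not weakly mixing. The
answer is negative on every space of the class $\M$.

\begin{theorem}\label{nob}
Let $X\in\M$ and $r\geq2$. There is a hypercyclic $T\in L(X)$ such
that
\begin{itemize}\itemsep=-2pt
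\item[\rm(\ref{nob}.1)]$T$ is not weakly mixing and $T\oplus T$ is
not cyclic$;$
\item[\rm(\ref{nob}.2)]if $T$ is $b$-symmetric for a separately
continuous bilinear map $b$ from $X\times X$ to a topological vector
space, then $b=0;$
\item[\rm(\ref{nob}.3)]$T$ is $\Pi_k$-transitive if and only if
$k\geq r$.
\end{itemize}
The operator $T-I$ can be taken nuclear and, if $X$ is a Banach
space, quasinilpotent.
\end{theorem}

The statement also covers the questions of \cite{bm} and
\cite[Section~13]{shk} about the spaces and the one-point spectra for
which the Criterion can fail. Its point, however, is the conjunction
of (\ref{nob}.1) and (\ref{nob}.2), of which we know no earlier
instance on any space. The next result shows that no smooth equation
at all can be responsible for (\ref{nob}.1).

\begin{theorem}\label{smooth}
For a hypercyclic operator $T$ on a Banach space $X$, the following
are equivalent.
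\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{smooth}.1)]$T$ is $b$-symmetric for a non-zero
continuous bilinear form $b$.
\item[\rm(\ref{smooth}.2)]There are a connected open set
$U\subseteq X^4$ meeting $\Gamma(T)$ and a non-zero real analytic
function $U\to\R$ vanishing on $U\cap\Gamma(T)$.
\item[\rm(\ref{smooth}.3)]There are an open set $U\subseteq X^4$ and
a $C^2$ function $U\to\R$ which vanishes on $U\cap\Gamma(T)$ and has
non-zero derivative at some point of $U\cap\Gamma(T)$.
\end{itemize}
\end{theorem}

On Hilbert space it is the presence of a form that is exceptional.
Let $\K=\C$, $M>1$ and $\iota=(1,0,0,1)$. Denote by $\NN_M$ the set
of seminorms on $\pp$ which come from a semi-inner product and
satisfy
\begin{equation}\label{NM}
\|zq\|\leq M\|q\|\ \text{ for }q\in\pp,\qquad
\max_{1\leq i\leq4}\|p_i-\iota_i\|\geq1\ \text{ for }p\in\Delta(\pp).
\end{equation}
With pointwise convergence $\NN_M$ is a Polish space, since Gram
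matrices identify it with a closed subset of $\C^{\Z_+\times\Z_+}$.
It contains the seminorm $2|q(0)|$. Each element of $\NN_M$ defines
an operator, namely multiplication by $z$ on the separated completion
of $\pp$. By Lemma~\ref{wm}, a hypercyclic Hilbert space operator of
norm at most $M$ arises in this way if and only if it is not weakly
mixing: one takes $\|q\|=\|q(T)e\|$, where $e$ is a sufficiently
large multiple of any cyclic vector.

\begin{theorem}\label{generic}
For every $M>1$ there is a dense $G_\delta$ subset of $\NN_M$ whose
operators are hypercyclic and satisfy $(\ref{nob}.1)$ and
$(\ref{nob}.2)$.
\end{theorem}

Theorem~\ref{nob} is a special case of our main result. Suppose that
all cones of a family $\WW$ are $T$-closed for a cyclic operator $T$.
Then every hull $[P]_\WW$ is $T$-closed too (Lemma~\ref{cyc}), which
limits the size of the closure of $O(T,P)$. There is no other
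limitation, and one operator attains the bound for countably many
patterns at once.

\begin{theorem}\label{main}
Let $X\in\M$, let $\WW$ be a countable family of cones and let $\VV$
be a countable family of patterns. There is a hypercyclic
$T\in L(X)$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{main}.1)]every $W\in\WW$ is $T$-closed$;$
\item[\rm(\ref{main}.2)]$\overline{O(T,P)}=([P]_\WW)_T$ for every
$P\in\VV$.
\end{itemize}
The operator $T-I$ can be taken nuclear and, if $X$ is a Banach
space, quasinilpotent.
\end{theorem}

This reduces two existence problems to finite dimensional algebra.
Their answers do not depend on the space.

\begin{corollary}\label{class}
Let $X\in\M$ and let $\VV$ be a countable family of patterns.
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{class}.1)]Let $\WW$ be a countable family of cones.
There is a hypercyclic $T\in L(X)$ which is $P$-transitive for all
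$P\in\VV$, and for which all $W\in\WW$ are $T$-closed, if and only if
$[P]_\WW$ is the whole space for each $P\in\VV$.
\item[\rm(\ref{class}.2)]Let $\VV_0\subseteq\VV$ and
$\WW=\{V_P:P\in\VV_0\}$. There is a hypercyclic $T\in L(X)$ with
$\VV_0=\{P\in\VV:V_P\text{ is $T$-closed}\}$ if and only if
$[P]_\WW\neq V_P$ for each $P\in\VV\setminus\VV_0$.
\end{itemize}
\end{corollary}

We can also list all patterns that imply the Hypercyclicity
Criterion, and all patterns that exclude bilinear forms.

\begin{theorem}\label{crit}
Let $X\in\M$ and let $P$ be a pattern.
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{crit}.1)]All hypercyclic $P$-transitive operators on
$X$ are weakly mixing if and only if a non-zero quadratic form
$\ell_1\ell_4-\ell_2\ell_3$, with linear forms $\ell_j$, vanishes on
$V_P$.
\item[\rm(\ref{crit}.2)]No hypercyclic $P$-transitive operator on $X$
is symmetric for a non-zero continuous bilinear form if and only if
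some non-zero quadratic form vanishes on $V_P$.
\end{itemize}
\end{theorem}

Over $\C$, the condition in (\ref{crit}.1) says that $V_P$ lies on a
quadric of rank at most $4$. The closest earlier result is due to
Cardeccia \cite{card}: for finite $J\subset\N$, disjoint
hypercyclicity of $\{T^j:j\in J\}$ forces weak mixing exactly when
$J\cup\{0\}$ is not a Sidon set. It corresponds to the pattern
$(t^j)_{j\in J\cup\{0\}}$. Monomials which satisfy a quadratic
relation satisfy a binomial one, so the two conditions of
Theorem~\ref{crit} differ only for non-monomial patterns such as
$\Pi_2$.

As in \cite{dr,bm}, we identify the span of an orbit with $\pp$ and
obtain density by declaring suitable polynomials small. Those papers
then construct a linear functional which controls products. Here no
such functional exists. Instead we embed $\pp$ into formal power
series by $z=e^w$ and cover the unit ball by an increasing sequence
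of compact sets. For large $m$, the power $z^m$ behaves like an
indeterminate over any given compact set. A solution of a forbidden
equation appearing at a new step would therefore yield a polynomial
identity, and the definition of the hull turns this identity into a
solution at the preceding step.

\section{Cones and weak mixing}

In this section $X$ is any topological vector space. If $e$ is cyclic
for $T\in L(X)$, the {\it $e$-topology} on $\pp$ is the one pulled
back from $X$ by $p\mapsto p(T)e$. Multiplication by a fixed
polynomial is continuous in this topology. We use the standard fact
that $p(T)$ has dense range whenever $T$ is hypercyclic and $p\neq0$;
see \cite{wen} for this generality.

\begin{lemma}\label{cyc}
Let $e$ be cyclic for $T$ and let $W\subseteq\K^N$ be a cone. Then
$W_T$ is the closure of $\{p(T)e:p\in W(\pp)\}$, and $W$ is
$T$-closed if and only if $W(\pp)$ is closed in the $e$-topology. If
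all members of $\WW$ are $T$-closed, then so is $[P]_\WW$ for every
pattern $P$.
\end{lemma}

\begin{proof}
The set $W(\pp)$ is stable under multiplication by polynomials, and
the vectors $h(T)e$, $h\in\pp$, are dense. This gives the first
claim. If $q(T)e\in W_T$, then $q(T)h(T)e\in W_T$ for all $h\in\pp$,
and so $q(T)x\in W_T$ for all $x$. This gives the second. Finally,
$[P]_\WW(\pp)$ is the intersection of the sets
$\{q:\lambda(q)\in W(\pp)\}$ over the pairs $(W,\lambda)$ defining
the hull, and affine maps are continuous in the $e$-topology.
\end{proof}

Over a principal ideal domain, any solution of $p_1p_4=p_2p_3$ has
the form
\begin{equation}\label{fact}
p=(\alpha_1\gamma_1,\alpha_1\gamma_2,\alpha_2\gamma_1,\alpha_2\gamma_2).
\end{equation}
Indeed, this is clear if $p_1=p_2=0$. Otherwise write
$(p_1,p_2)=\alpha_1(\gamma_1,\gamma_2)$ with
$\xi\gamma_1+\eta\gamma_2=1$ and put $\alpha_2=\xi p_3+\eta p_4$.

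The next lemma is in the spirit of \cite{dr,bm}. For Banach spaces,
its last assertion is due to Grivaux \cite[Proposition~4.1]{gri}.

\begin{lemma}\label{wm}
Let $T$ be hypercyclic and let $e$ be a cyclic vector. Then
$\overline{\Gamma(T)}=\Delta_T$, and the following are equivalent:
$T$ is weakly mixing; $(e,0,0,e)\in\Delta_T$; the cone $\Delta$ is
not $T$-closed. These conditions hold if $T\oplus T$ is cyclic.
\end{lemma}

\begin{proof}
For $p,q\in\pp$ and $x,y\in X$ we have
\begin{equation}\label{rank1}
(p(T)x,q(T)x,p(T)y,q(T)y)\in\Delta_T,
\end{equation}
as is seen by approximating $x$ and $y$ by vectors $h(T)e$. So
$\Gamma(T)\subseteq\Delta_T$. Conversely, let $p\in\Delta(\pp)$ be
written as in (\ref{fact}). The continuous map
$$
(x,y)\mapsto(\alpha_1(T)x,\alpha_1(T)y,\alpha_2(T)x,\alpha_2(T)y)
$$
takes the dense subset $\{(x,T^nx):x\in X,\ n\in\Z_+\}$ of $X^2$ into
$\Gamma(T)$. Hence the image $p(T)e$ of
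$(\gamma_1(T)e,\gamma_2(T)e)$ lies in $\overline{\Gamma(T)}$.

The first of the three conditions now implies the second, and the
second implies the third by Lemma~\ref{cyc}. Assume the third, and
regard $\pp^4$ as the algebra of $2\times2$ matrices. The closure of
$\Delta(\pp)$ in the $e$-topology contains a matrix $q$ with
$h=\det q\neq0$. This closure is stable under left multiplication by
polynomial matrices. Multiplying by $A\,{\rm adj}(q)$, we see that it
contains $hA$ for every $A\in\pp^4$. Since $h(T)$ has dense range,
$\Delta_T=X^4$ and $T$ is weakly mixing. Lastly, if $(x,y)$ is cyclic
for $T\oplus T$, then the points (\ref{rank1}) are dense in $X^4$.
\end{proof}

\begin{lemma}\label{kill}
Let $T$ be cyclic and $P$-transitive, and suppose that a non-zero
quadratic form $Q$ vanishes on $V_P$. If $T$ is $b$-symmetric for a
continuous bilinear map $b$ into a topological vector space, then
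$b=0$.
\end{lemma}

\begin{proof}
Write $Q(v)=\sum c_{ij}v_iv_j$ and put
$\Phi(x_1,\dots,x_n)=\sum c_{ij}b(x_i,x_j)$. For
$p=P(z^{m_1},\dots,z^{m_d})$ we have $Q(p)=0$, and therefore
$\Phi(p(T)x)=b(Q(p)(T)x,x)=0$. Thus $\Phi$ vanishes on the dense set
$O(T,P)$, and hence everywhere. Taking $x_i=v_ix$ with $Q(v)\neq0$,
we get $b(x,x)=0$ for all $x$. On the other hand, $b$ is symmetric,
because $b(p(T)e,q(T)e)=b((pq)(T)e,e)$ for $p,q\in\pp$ and a cyclic
vector $e$. Polarization gives $b=0$.
\end{proof}

\begin{lemma}\label{deg2}
A polynomial of degree at most $2$ which vanishes on $V_P$ is a
quadratic form. If $P=\Pi_k$, it is a multiple of the form
$$
Q_k(v_0,\dots,v_{2k+1})=v_0v_{2k+1}-v_1v_2-{\dots}-v_{2k-1}v_{2k},
$$
which has rank $2k+2$.
\end{lemma}

\begin{proof}
All homogeneous components of the polynomial vanish on the cone
$V_P$. Those of degree $0$ and $1$ are zero, since the components of
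$P$ are linearly independent. Now let $P=\Pi_k$. After subtracting a
multiple of $Q_k$, we can write our form as
$$
cv_{2k+1}^2+v_{2k+1}\ell(v_1,\dots,v_{2k})+Q'(v_0,\dots,v_{2k}).
$$
Substitute $v=\Pi_k(t)$. The terms of degree $4$, of degree $3$ and
of degree at most $2$ in $t$ give $c=0$, $\ell=0$ and $Q'=0$
respectively.
\end{proof}

\section{Compact sets of formal power series}

Let $\Omega=\K[[w]]$ carry the topology of coefficientwise
convergence. It is a metrizable topological algebra without zero
divisors, and a subset is relatively compact exactly when each
coefficient is bounded on it. In particular, the closed absolutely
convex hull $\aco S$ of a compact set $S$ is compact. {\it We regard
$\pp$ as a subalgebra of $\Omega$ by putting $z=e^w$.} For a cone
$W\subseteq\K^N$, the set $W(\Omega)$ is closed and
$W(\Omega)\cap\pp^N=W(\pp)$. We write $S\cdot B$ for the set of
products of an element of $S$ and an element of $B$, and $S^N$ for
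the Cartesian power.

\subsection{Large powers as indeterminates}

For $s=1$, the following lemma is a dual form of the estimates behind
the Salas theorem on the identity plus a backward shift; see
\cite{sal} and \cite[Section~2]{shk}. For larger $s$ it is related in
the same way to the disjoint mixing of powers studied in \cite{bmps}.

\begin{lemma}\label{trans}
Let $m$ run through an infinite subset of $\N$, and let
$c_{0,m},\dots,c_{s,m}$ belong to a fixed compact subset of $\Omega$.
If $\sum_{k=0}^sc_{k,m}z^{km}=0$ for each $m$, then $c_{k,m}\to0$ as
$m\to\infty$ for each $k$.
\end{lemma}

\begin{proof}
Write $c_{k,m}=\sum_jc_{k,m,j}w^j$ and fix $J\in\N$. Replacing $w$ by
$w/m$ in the hypothesis, we obtain
$$
\sum_{k=0}^s\sum_{j<J}c_{k,m,j}m^{-j}w^je^{kw}
=-\sum_{k=0}^s\sum_{j\geq J}c_{k,m,j}m^{-j}w^je^{kw}.
$$
Only finitely many terms contribute to a given Taylor coefficient of
the right-hand side, so this coefficient is $O(m^{-J})$. The
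functions $w^je^{kw}$ with $j<J$ and $k\leq s$ form a basis of the
solutions of the equation $\prod_{k=0}^s(\frac d{dw}-k)^Jf=0$. The
coordinates of a solution in this basis are linear functions of its
first $J(s+1)$ Taylor coefficients. Hence
$c_{k,m,j}m^{-j}=O(m^{-J})$, and so $c_{k,m,j}\to0$, for $j<J$. As
$J$ is arbitrary, the lemma follows.
\end{proof}

Given a pattern $P:\K^d\to\K^n$ and an integer $D\geq2$, put
\begin{equation}\label{vm}
v_m=(v_{m,1},\dots,v_{m,n})=\widetilde P(z^m,z^{Dm},\dots,z^{D^dm})
\in\pp^n.
\end{equation}

\begin{lemma}\label{ident}
Let $D>k\deg\widetilde P$ and let $m$ run through an infinite subset
of $\N$. Suppose that $h_m$ are polynomials over $\Omega$ in $n$
variables, of degree at most $k$, whose coefficients converge to
those of $h$. If $h_m(v_m)=0$ for each $m$, then
$h(\widetilde P(t))=0$ in $\Omega[t_0,\dots,t_d]$.
\end{lemma}

\begin{proof}
The polynomial $h_m(\widetilde P(t))$ has degree less than $D$ in
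each variable. So the substitution $t_i=\tau^{D^i}$ takes its
monomials to distinct powers of $\tau$. The resulting polynomial
vanishes at $\tau=z^m$. By Lemma~\ref{trans} its coefficients tend to
zero, while they also tend to the coefficients of
$h(\widetilde P(t))$.
\end{proof}

\begin{lemma}\label{null}
Let $P:\K^d\to\K^n$ be a pattern, $W\subseteq\K^N$ a cone and
$a\in[P]_{\{W\}}(\pp)$. Suppose that $y\in\Omega^N$ and an
$N\times n$ matrix $L$ over $\Omega$ satisfy
$g(y+L\widetilde P(t))=0$ in $\Omega[t_0,\dots,t_d]$ for all $g$ in a
finite generating set of the ideal of $W$. Then $y+La\in W(\Omega)$.
\end{lemma}

\begin{proof}
The hypotheses form a finite system of polynomial equations over $\K$
in the entries of $y$, $L$ and $a$. For each generator $g$, the
polynomial $G(y,L,a)=g(y+La)$ vanishes at all solutions of the system
with entries in $\K$, by the definition of the hull. If $\K=\C$,
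Hilbert's Nullstellensatz puts a power of $G$ in the ideal generated
by the system. If $\K=\R$, the real Nullstellensatz
\cite[Section~4.1]{bcr} puts there a polynomial
$G^{2k}+F_1^2+{\dots}+F_l^2$ with $k\geq1$. Now $\Omega$ has no zero
divisors, and a sum of squares in $\R[[w]]$ vanishes only if each
term does, as one sees from the coefficient of lowest order. In
either case $G$ vanishes at all solutions with entries in $\Omega$.
\end{proof}

\subsection{The key lemmas}

In the next two lemmas $P:\K^d\to\K^n$ is a pattern, $a\in\pp^n$, the
sets $S,B\subset\Omega$ are compact, $v_m$ is given by (\ref{vm}) and
\begin{equation}\label{Sm}
S(m)=S+\sum_{i=1}^nB\cdot(v_{m,i}-a_i).
\end{equation}
No smallness is required of $B$.

\begin{lemma}\label{key}
Let $W\subseteq\K^N$ be a cone whose ideal is generated in degrees at
most $k$. Let $D>k\deg\widetilde P$ and $a\in[P]_{\{W\}}(\pp)$. If
$C\subset\Omega^N$ is compact and $C+S^N$ misses $W(\Omega)$, then
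$C+S(m)^N$ misses $W(\Omega)$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Otherwise, for infinitely many $m$ there are $y_m\in C+S^N$ and an
$N\times n$ matrix $L_m$ with entries in $B$ such that
$y_m+L_m(v_m-a)\in W(\Omega)$. By compactness we may assume that
$y_m\to y\in C+S^N$ and $L_m\to L$. For each generator $g$, apply
Lemma~\ref{ident} to $h_m(v)=g(y_m+L_m(v-a))$. We obtain
$$
g(y-La+L\widetilde P(t))=0.
$$
Lemma~\ref{null} gives $y=(y-La)+La\in W(\Omega)$, a contradiction.
\end{proof}

The second lemma is needed only for (\ref{crit}.2).

\begin{lemma}\label{key2}
Suppose that no non-zero quadratic form vanishes on $V_P$, and let
$D>2\deg\widetilde P$. If $1\notin\aco(S\cdot S)$, then
$1\notin\aco(S(m)\cdot S(m))$ for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Let $G=\aco(S\cdot S)$, and let $F$ be a compact absolutely convex
set containing $S\cdot B+S\cdot B$ and $B\cdot B$. Then
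$\aco(S(m)\cdot S(m))$ lies in the compact absolutely convex set
$$
G+\sum_iF\cdot(v_{m,i}-a_i)+\sum_{i,j}F\cdot(v_{m,i}-a_i)(v_{m,j}-a_j).
$$
Suppose that this set contains $1$ for infinitely many $m$.
Compactness and Lemma~\ref{ident} provide a polynomial
$$
h(v)=\alpha-1+\sum_i\beta_i(v_i-a_i)
+\sum_{i,j}\gamma_{ij}(v_i-a_i)(v_j-a_j)
$$
with $\alpha\in G$, $\beta_i,\gamma_{ij}\in F$ and
$h(\widetilde P(t))=0$. The coefficient of any power of $w$ in $h$ is
a polynomial over $\K$ of degree at most $2$ vanishing on $V_P$. It
is zero by Lemma~\ref{deg2} and the hypothesis. Thus $h=0$, and
evaluation at $a$ gives $\alpha=1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{A Hilbert space model}

\begin{proposition}\label{model}
Let $\WW$ and $\VV$ be as in Theorem~$\ref{main}$, and let
$s_1\geq s_2\geq\dots$ be positive numbers tending to $0$. There are
a non-zero Hilbert space $H$, a compact quasinilpotent $K\in L(H)$
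with singular numbers $\sigma_k\leq s_k$, and a hypercyclic vector
$e$ for $R=I+K$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{model}.1)]every $W\in\WW$ is $R$-closed$;$
\item[\rm(\ref{model}.2)]$a(R)e\in\overline{O(R,P)}$ for all
$P\in\VV$ and $a\in[P]_\WW(\pp)$.
\end{itemize}
If none of the cones $V_P$, $P\in\VV$, is annihilated by a non-zero
quadratic form, then $R$ can also be made $b$-symmetric for a
non-zero bounded bilinear form $b$.
\end{proposition}

\begin{proof}
Add the cone $\{0\}\subset\K$ to $\WW$. This changes no hull, since
an affine function vanishing on $V_P$ is zero. Add the constant
pattern $1$, with $d=0$ and $n=1$, to $\VV$. Its cone and its hull
are $\K$, and for it $v_m=z^m$.

For each $k$ and $W\in\WW$, the elements of $\pp^N\setminus W(\pp)$
of degree at most $k$ form an open subset of a finite dimensional
space. We can therefore choose pairs $(W_i,C_i)$, $i\in\N$, with
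$W_i\in\WW$ and compact $C_i\subset\pp^{N_i}\setminus W_i(\pp)$, so
that for each $W\in\WW$ the sets $C_i$ with $W_i=W$ cover the
complement of $W(\pp)$. Choose also pairs $(P^{(j)},a^{(j)})$,
$j\in\N$, with $P^{(j)}\in\VV$ and $a^{(j)}\in[P^{(j)}]_\WW(\pp)$. We
require each pair to be repeated infinitely often. We also require
that, for all $P\in\VV$ and $k$, the listed $a^{(j)}$ with
$P^{(j)}=P$ include a Euclidean dense subset of the elements of
$[P]_\WW(\pp)$ of degree at most $k$.

Rearrange $(s_k)$ into a double sequence $(s_{l,k})_{l,k\in\Z_+}$ and
put
$$
\mu_{l,k}=\frac{l+1}{s_{l,0}\cdots s_{l,k-1}},\qquad
B_l=\Bigl\{\sum_{k=0}^\infty c_k(z-1)^k:|c_k|\leq\mu_{l,k}\Bigr\}.
$$
Since $z-1=e^w-1$ has no constant term, $B_l$ is a compact subset of
$\Omega$.

We construct polynomials $r_0,r_1,\dots$, finitely many at each step,
compact sets $S_0\subseteq S_1\subseteq\dots$ in $\Omega$, and
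positive numbers $\delta_1,\delta_2,\dots$, so that
\begin{equation}\label{avoid}
(C_i+\delta_iS_j^{N_i})\cap W_i(\Omega)=\varnothing
\quad\text{for }1\leq i\leq j.
\end{equation}
Start with $r_0=1$ and $S_0=B_0$. Suppose that step $j-1$ has
produced $r_0,\dots,r_L$. The compact set $C_j$ misses the closed set
$W_j(\Omega)$, so there is $\delta_j>0$ for which
$C_j+\delta_jS_{j-1}^{N_j}$ also misses it. Let
$(P,a)=(P^{(j)},a^{(j)})$ have $n$ components and put
$B=B_{L+1}\cup{\dots}\cup B_{L+n}$. Fix $D$ large enough for
Lemma~\ref{key} to apply to $P$ and each of $W_1,\dots,W_j$. Define
$$
r_{L+i}=v_{m,i}-a_i\quad(1\leq i\leq n),\qquad
S_j=S_{j-1}+\sum_{i=1}^nB\cdot r_{L+i}.
$$
For each $i\leq j$ we have $[P]_\WW\subseteq[P]_{\{W_i\}}$. Hence
Lemma~\ref{key}, applied to the sets $\delta_iS_{j-1}$, $\delta_iB$
and $C_i$, gives (\ref{avoid}) when $m$ is large. Fixing such an $m$
completes step $j$.

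Let $e_{l,k}$ be the standard basis of $\ell_2(\Z_+^2)$ and let $E$
be its linear span. Define an operator $K_0$ on $\ell_2(\Z_+^2)$ and
a linear map $\pi:E\to\pp$ by
$$
K_0e_{l,k}=s_{l,k}e_{l,k+1},\qquad \pi e_{l,k}=\mu_{l,k}(z-1)^kr_l.
$$
The singular numbers of $K_0$ are the $s_k$, and
$\|K_0^k\|\leq s_1\cdots s_k$. So $K_0$ is compact and
quasinilpotent. Since $\pi K_0\xi=(z-1)\pi\xi$ for $\xi\in E$, it
induces a quasinilpotent operator $K$ on
$H=\ell_2(\Z_+^2)/\overline{\ker\pi}$. As $K$ is unitarily equivalent
to a compression of $K_0$, we have $\sigma_k\leq s_k$. Let $e$ be the
class of $e_{0,0}$. Since $\pi e_{0,0}=1$, the class of $\xi\in E$ is
$(\pi\xi)(R)e$. Thus $e$ is cyclic, and the $e$-topology is given by
the seminorm
$$
\|p\|=\|p(R)e\|=\inf\{\|\xi\|:\xi\in E,\ \pi\xi=p\}.
$$
If $\xi\in E$ and $\|\xi\|<1$, then $\pi\xi$ belongs to a finite sum
$\sum_lB_l\cdot r_l$. Consequently
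\begin{equation}\label{ball}
\|p\|<1\quad\Longrightarrow\quad p\in S_j\ \text{ for all large }j.
\end{equation}

Let $W\in\WW$ and $q\notin W(\pp)$. Take $i$ with $W_i=W$ and
$q\in C_i$. By (\ref{ball}) and (\ref{avoid}), no $p\in W(\pp)$
satisfies $\max_k\|p_k-q_k\|<\delta_i$. So $W(\pp)$ is closed in the
$e$-topology. The case $W=\{0\}$ shows that $H\neq\{0\}$, and
Lemma~\ref{cyc} gives (\ref{model}.1).

Next, $\|r_l\|\leq1/(l+1)\to0$. Since every pair $(P,a)$ of our list
recurs infinitely often, $a(R)e$ is a limit of vectors
$v_m(R)e\in O(R,P)$. By the density of the list, this holds for all
$a\in[P]_\WW(\pp)$, which proves (\ref{model}.2). For $P=1$ the
approximating vectors are $R^me$. Hence $e$ is hypercyclic.

Finally, assume the additional hypothesis. The constant terms of
elements of $S_0$ have modulus at most $1$, so
$1\notin\aco(\frac12S_0\cdot\frac12S_0)$. By Lemma~\ref{key2}, taking
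$D$ and then $m$ larger at each step, we can ensure that
$1\notin\aco(\frac12S_j\cdot\frac12S_j)$ for all $j$. By
(\ref{ball}), the absolutely convex hull in $\pp$ of
$\{pq:\|p\|,\|q\|<1/2\}$ does not contain $1$. This hull is
absorbing. The Hahn--Banach theorem, applied to its Minkowski
functional, gives a linear functional $f$ on $\pp$ with $f(1)=1$ and
$|f(pq)|\leq4\|p\|\|q\|$. The formula $b(p(R)e,q(R)e)=f(pq)$ defines
the required form.
\end{proof}

\subsection{Passing to a space of the class $\M$}\label{pass}

We move the model to $X$ by means of a biorthogonal system, as is
done for weighted shifts in \cite{ansari,bernal,bonper,shk}. The
system is provided by \cite[Lemma~3.5]{shk}.

\begin{lemS}
If $X\in\M$, there are a sequence $x_k\to0$ with dense span, such
that $\sum c_kx_k$ converges for all $c\in\ell_1$, and an
equicontinuous sequence of functionals $f_k$, such that $f_k(x_j)=0$
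for $j\neq k$ and $f_k(x_k)\neq0$.
\end{lemS}

Index these sequences by $\N$ and apply Proposition~\ref{model} with
$s_k\leq4^{-k}|f_k(x_k)|$. The operator $K=R-I$ has dense range,
because $R$ is hypercyclic. As $K$ is also quasinilpotent, $H$ is
infinite dimensional. The Schmidt expansion of $K$ therefore reads
$$
Kh=\sum_{k=1}^\infty\sigma_k\langle h,g_k\rangle h_k,\qquad
0<\sigma_k\leq s_k,
$$
where $(g_k)$ is orthonormal and $(h_k)$ is an orthonormal basis.
Define $J:H\to X$ and $A:X\to H$ by
$$
Jh=\sum_{k=1}^\infty\frac{2^k\sigma_k}{f_k(x_k)}\langle h,g_k\rangle x_k,
\qquad Ax=\sum_{k=1}^\infty2^{-k}f_k(x)h_k.
$$
The scalar $2^k\sigma_k/f_k(x_k)$ has modulus at most $2^{-k}$, the
sequence $(x_k)$ is bounded and $(f_k)$ is equicontinuous. So both
maps are well defined and continuous. Their ranges are dense, since
they contain all $x_k$ and all $h_k$ respectively. Moreover $AJ=K$.
Putting $T=I+JA$, we get
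$$
TJ=JR,\qquad AT=RA.
$$
The series for $J$ shows that $JA$ is nuclear. If $X$ is a Banach
space, $JA$ is quasinilpotent, because $(JA)^{k+1}=JK^kA$.

The vector $Je$ is hypercyclic for $T$. By (\ref{model}.2),
$a(T)Je\in\overline{O(T,P)}$ for $P\in\VV$ and $a\in[P]_\WW(\pp)$.
Lemma~\ref{cyc} gives $([P]_\WW)_T\subseteq\overline{O(T,P)}$. The
reverse inclusion holds since $P(z^{m_1},\dots,z^{m_d})\in V_P(\pp)$.
This proves (\ref{main}.2).

Let $W\in\WW$ and suppose that $q(T)x\in W_T$ for all $x\in X$.
Acting coordinatewise, $A$ maps $W_T$ into $W_R$. Hence
$q(R)h\in W_R$ for $h\in A(X)$, and by density for all $h\in H$. Now
(\ref{model}.1) gives $q\in W(\pp)$. This proves (\ref{main}.1) and
Theorem~\ref{main}.

\section{Theorem~\ref{main}: applications}

\subsection{Proof of Corollary~\ref{class}}

For a cyclic operator, $(\K^n)_T=X^n$. Thus sufficiency in
(\ref{class}.1) follows from Theorem~\ref{main}. Conversely, if $T$
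exists and $P\in\VV$, then $Z=[P]_\WW$ is $T$-closed by
Lemma~\ref{cyc}, while $Z_T\supseteq\overline{O(T,P)}=X^n$. Hence
$Z=\K^n$.

Necessity in (\ref{class}.2) also follows from Lemma~\ref{cyc}. For
sufficiency, take $T$ from Theorem~\ref{main}. If
$P\in\VV\setminus\VV_0$, choose $v\in[P]_\WW\setminus V_P$. For all
$x$, the point $(v_1x,\dots,v_nx)$ lies in
$\overline{O(T,P)}\subseteq(V_P)_T$. So $V_P$ is not $T$-closed.

\subsection{Proof of Theorem~\ref{nob}}\label{pfnob}

Let $Z_j$ be the zero set of the form $Q_j$ of Lemma~\ref{deg2}, so
that $Z_1=\Delta$. Put $\WW=\{Z_j:j<r\}$ and $\VV=\{\Pi_k:k\geq r\}$.
Suppose that $j<k$ and that an affine map $\lambda$ with linear part
$L$ takes $V_{\Pi_k}$ into $Z_j$. By Lemma~\ref{deg2},
$Q_j\circ\lambda=Q_j\circ L=cQ_k$ for a scalar $c$. The rank of
$Q_j\circ L$ is at most $2j+2<2k+2$, so $c=0$. Hence
$\lambda^{-1}(Z_j)$ is the whole space. Therefore so is $[\Pi_k]_\WW$
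for $k\geq r$.

Take $T$ from Theorem~\ref{main}, with $H$, $R$ and $J$ as in
Section~\ref{pass}. Both $T$ and $R$ are $\Pi_k$-transitive for
$k\geq r$. For $j<r$, the proper cone $Z_j$ is $T$-closed, and so
$O(T,\Pi_j)\subseteq(Z_j)_T\neq X^{2j+2}$. This gives (\ref{nob}.3),
and Lemma~\ref{wm} gives (\ref{nob}.1).

Let $b$ be as in (\ref{nob}.2) and put $b_0(g,h)=b(Jg,Jh)$. A
separately continuous bilinear map from a product of Banach spaces to
a topological vector space is continuous \cite[Theorem~2.17]{rudin}.
The operator $R$ is $b_0$-symmetric and $\Pi_r$-transitive, and $Q_r$
vanishes on $V_{\Pi_r}$. By Lemma~\ref{kill}, $b_0=0$. Since $J$ has
dense range and $b$ is separately continuous, $b=0$.

\subsection{Proof of Theorem~\ref{crit}}

By Lemma~\ref{deg2}, $[P]_{\{\Delta\}}$ is the common zero set of the
forms $\ell_1\ell_4-\ell_2\ell_3$ that vanish on $V_P$. It is the
whole space exactly when all these forms are zero. By
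(\ref{class}.1) and Lemma~\ref{wm}, this is equivalent to the
existence of a hypercyclic $P$-transitive operator on $X$ which is
not weakly mixing. This proves (\ref{crit}.1).

If a non-zero quadratic form vanishes on $V_P$, bilinear forms are
excluded by Lemma~\ref{kill}. If none does, carry out the
construction of Section~\ref{pass} with $\WW=\varnothing$ and
$\VV=\{P\}$, using the last assertion of Proposition~\ref{model}. The
resulting $T$ is hypercyclic and $P$-transitive. It is symmetric for
the continuous form $b(Ax,Ay)$, which is non-zero because $A$ has
dense range. This proves (\ref{crit}.2).

\section{Generic operators which are not weakly mixing}

\begin{proof}[Proof of Theorem~$\ref{generic}$]
Let $P$ be the constant pattern $1$ or the pattern $\Pi_2$. By
Section~\ref{pfnob}, its hull with respect to $\Delta$ and
$\{0\}\subset\C$ is the whole space $\C^n$. For $a\in\pp^n$ and
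$\epsilon>0$, let $G(P,a,\epsilon)$ consist of the seminorms in
$\NN_M$ for which
$$
\max_i\|\widetilde P_i(z^{m_0},\dots,z^{m_d})-a_i\|<2\epsilon
\quad\text{for some }m_0,\dots,m_d\in\Z_+.
$$
These sets are open. Consider a seminorm lying in all of them, where
$\epsilon$ is rational and $a$ has Gaussian rational coefficients.
Its operator is hypercyclic and $\Pi_2$-transitive. It satisfies
(\ref{nob}.1) by (\ref{NM}) and Lemma~\ref{wm}. It satisfies
(\ref{nob}.2) by Lemma~\ref{kill}, since separately continuous
bilinear maps on a Hilbert space are continuous. By Baire's theorem,
it suffices to prove that each $G(P,a,\epsilon)$ is dense.

Let $H^2$ be the Hardy space of the disc $|z|<M$, with the norm given
by $\|\sum c_kz^k\|_*^2=\sum|c_k|^2M^{2k}$. Fix $\|\cdot\|\in\NN_M$
and, for $0<\rho<1$, put
$$
\|p\|_\rho^2=\rho^{-2}\|p(\rho z)\|^2+(1-\rho)\|p\|_*^2.
$$
These norms converge pointwise to $\|\cdot\|$ as $\rho\to1$. They
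satisfy (\ref{NM}), with the lower bound $1$ improved to $1/\rho$. So
it is enough to approximate a fixed $\|\cdot\|_\rho$. Since
$\|z^k\|\leq M^k\|1\|$, the Cauchy--Schwarz inequality shows that
$\|\cdot\|_\rho$ is equivalent to $\|\cdot\|_*$. Extend it to $H^2$
and put
$$
S=\{f\in H^2:\|f\|_\rho\leq1\},\qquad
B=\{f\in H^2:\|f\|_*\leq1/\epsilon\}.
$$
As $M>1$, we can embed $H^2$ in $\Omega$ by expanding $f(e^w)$ at
$w=0$. The sets $S$ and $B$ are weakly compact in $H^2$, and hence
compact in $\Omega$.

We claim that $\iota+S^4$ misses $\Delta(\Omega)$. Suppose that $f$
is a common point. Then $f_1f_4=f_2f_3$ on the whole disc. For
$0<\theta<1$, the entries of $f(\theta z)$ are holomorphic near the
closed disc. Such functions form a principal ideal domain, since each
non-zero one is a polynomial times a unit. So $f(\theta z)$ has a
factorization (\ref{fact}). Approximating the four factors uniformly
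by polynomials, and then letting $\theta\to1$, we see that $f$ is an
$H^2$-limit of elements of $\Delta(\pp)$. Therefore
$\max_i\|f_i-\iota_i\|_\rho\geq1/\rho>1$, a contradiction.

Fix $D$ large enough for Lemma~\ref{key} to apply to $\Delta$ and
$\{0\}$. With $v_m$ as in (\ref{vm}), define
$$
\|p\|_{(m)}^2=\inf\Bigl\{\|p_0\|_\rho^2+\epsilon^2\sum_{i=1}^n\|p_i\|_*^2:
\ p_i\in\pp,\ \ p=p_0+\sum_{i=1}^np_i\,(v_{m,i}-a_i)\Bigr\}.
$$
This is a quotient of an inner product norm, so it comes from a
semi-inner product. It satisfies
$$
\|zp\|_{(m)}\leq M\|p\|_{(m)},\qquad \|p\|_{(m)}\leq\|p\|_\rho,\qquad
\|v_{m,i}-a_i\|_{(m)}\leq\epsilon,
$$
and its open unit ball lies in the set $S(m)$ of (\ref{Sm}).
Lemma~\ref{key} with $W=\Delta$ and $C=\{\iota\}$ shows that, for
large $m$, the seminorm $\|\cdot\|_{(m)}$ is in $\NN_M$, and hence in
$G(P,a,\epsilon)$. If $q\in\pp$ and $\|q\|_\rho>1$, the same lemma
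with $W=\{0\}$ and $C=\{-q\}$ shows that $\|q\|_{(m)}\geq1$ for large
$m$. By homogeneity, $\|q\|_{(m)}\to\|q\|_\rho$ for every $q\in\pp$.
This is the required approximation.
\end{proof}

\section{Smooth obstructions to weak mixing}

\begin{proof}[Proof of Theorem~$\ref{smooth}$]
If (\ref{smooth}.1) holds, the function
${\rm Re}\,(b(x_1,x_4)-b(x_2,x_3))$ on $X^4$ satisfies
(\ref{smooth}.2).

Let $\Psi$ be a function as in (\ref{smooth}.2). By analyticity, some
iterated directional derivative
$\partial_{h_1}\cdots\partial_{h_k}\Psi$ does not vanish identically
on $U\cap\Gamma(T)$. Take $k$ minimal. Then $k\geq1$, and
$\partial_{h_2}\cdots\partial_{h_k}\Psi$ satisfies (\ref{smooth}.3).

Now let $\Psi$ be as in (\ref{smooth}.3) and let $e$ be a cyclic
vector. By Lemmas~\ref{cyc} and~\ref{wm}, $\Psi$ vanishes on
$U\cap\Delta_T$, and $\Psi'(\xi)\neq0$ at some point
$$
\xi=(\alpha_1\gamma_1,\alpha_1\gamma_2,\alpha_2\gamma_1,
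\alpha_2\gamma_2)(T)e\in U,\qquad\alpha_i,\gamma_i\in\pp.
$$
Write $\Psi'(\xi)(x_1,\dots,x_4)={\rm Re}\sum f_i(x_i)$ with
continuous $\K$-linear functionals $f_i$. The set $\Delta_T$ is
invariant under exchanging rows and under exchanging columns, so we
may assume that $f_1\neq0$.

Fix $p,q\in\pp$ and put $x=p(T)e$, $y=q(T)e$. Replace $\alpha_1$ by
$\alpha_1+sp$ and $\gamma_1$ by $\gamma_1+tq$ in $\xi$. For small
real $s$ and $t$, the resulting point stays in $U\cap\Delta_T$, where
$\Psi$ vanishes. Applying $\partial_s\partial_t$ at $s=t=0$, we get
$$
{\rm Re}\,f_1((pq)(T)e)=-\Psi''(\xi)\bigl[(\gamma_1(T)x,\gamma_2(T)x,0,0),\
(\alpha_1(T)y,0,\alpha_2(T)y,0)\bigr].
$$
Multiplying $p$ by a scalar of modulus $1$, we deduce that
$|f_1((pq)(T)e)|\leq c\|x\|\|y\|$, with $c$ independent of $p$ and
$q$. Hence $b(p(T)e,q(T)e)=f_1((pq)(T)e)$ extends to a continuous
bilinear form for which $T$ is $b$-symmetric. It is non-zero, since
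$b(\cdot,e)=f_1$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{crit} decides when $P$-transitivity implies
$\Pi_1$-transitivity. For an arbitrary second pattern $Q$, we obtain
only a necessary condition. If a proper cone $W$ contains $V_Q$ and
$[P]_{\{W\}}$ is the whole space, then by Corollary~\ref{class} some
hypercyclic $P$-transitive operator is not $Q$-transitive.

\begin{question}
For which pairs of patterns does $P$-transitivity of a hypercyclic
operator imply its $Q$-transitivity?
\end{question}

On a complex Banach space, the operators of Theorem~\ref{nob} are
compact perturbations of the identity, so they have non-trivial
closed invariant subspaces. The operator of \cite{wal} has no
non-trivial closed invariant subsets, but it is symmetric for a
non-zero bounded form.

\begin{question}
Is there an operator on $\ell_2$ satisfying $(\ref{nob}.1)$ and
$(\ref{nob}.2)$ for which every non-zero vector is hypercyclic?
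\end{question}

\end{document}
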